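\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{remarks}{Remarks}

\title[]{A short proof of the existence of V-states for the generalized quasi-geostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hassainia and Hmidi on the bifurcation of $m$-fold rotating patches from the disc for the generalized SQG equations with $\alpha\in]0,1[$. In a Wiener algebra of functions of two variables the boundary equation is a convergent power series, and its linear part is inverted coefficient by coefficient. No singular integral estimate and no multiplier theorem is needed. The same argument gives the analyticity of the boundary.
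\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with rigidly rotating solutions of the generalized surface quasi-geostrophic equation
\begin{equation}\label{E}
\left\{\begin{array}{l}
\partial_t\theta+u\cdot\nabla\theta=0,\quad (t,x)\in\RR_+\times\RR^2,\\
u=-\nabla^\perp(-\Delta)^{-1+\frac\alpha2}\theta,
\end{array}\right.
\end{equation}
where $\alpha\in]0,1[$, $\nabla^\perp=(-\partial_2,\partial_1)$ and
$$
(-\Delta)^{-1+\frac\alpha2}\theta(x)=\frac{C_\alpha}{2\pi}\int_{\RR^2}\frac{\theta(y)}{|x-y|^\alpha}\,dy,
\qquad C_\alpha=\frac{\Gamma(\frac\alpha2)}{2^{1-\alpha}\Gamma(1-\frac\alpha2)}\cdot
$$
This family of models, studied in \cite{CFMR}, connects the Euler equations ($\alpha=0$) to the SQG equation ($\alpha=1$). A bounded simply connected domain $D\subset\CC$ is called a \emph{V-state}, or a \emph{rotating patch}, with angular velocity $\Omega$ if $\theta(t)=\chi_{e^{i\Omega t}D}$ solves \eqref{E}.

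For the Euler equations the first non circular examples are the ellipses of Kirchhoff. V-states with $m$-fold symmetry, that is, with the symmetries of a regular $m$-gon, were computed by Deem and Zabusky \cite{DZ}. Burbea \cite{B} had the idea of obtaining them by bifurcation from the disc, with the exterior conformal mapping as the unknown, and his argument was completed by Hmidi, Mateu and Verdera \cite{HMV}; see \cite{Ga} for a recent account. For the equation \eqref{E}, Hassainia and Hmidi proved the following result.

\begin{theorem}[\cite{HH}]\label{thm1}
Let $\alpha\in]0,1[$ and let $m\geq2$ be an integer. The equation \eqref{E} has a curve of non circular $m$-fold symmetric V-states, with boundaries of class $C^{2-\alpha}$, which bifurcates from the unit disc at the angular velocity
\begin{equation}\label{Om}
\Omega_m^\alpha\triangleq\frac{\Gamma(1-\alpha)}{2^{1-\alpha}\Gamma^2(1-\frac\alpha2)}\bigg(\frac{\Gamma(1+\frac\alpha2)}{\Gamma(2-\frac\alpha2)}-\frac{\Gamma(m+\frac\alpha2)}{\Gamma(m+1-\frac\alpha2)}\bigg).
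\end{equation}
\end{theorem}

Castro, C\'ordoba and G\'omez-Serrano extended this to $\alpha\in[1,2[$ and showed that the boundaries are smooth \cite{CCG1}, and then analytic \cite{CCG2}. Another proof is contained in the theory of Hmidi, Xue and Xue \cite{HXX} for completely monotone kernels, which is the one presented in the recent monograph \cite[Chapter 7]{Hm}.

All these proofs apply the Crandall--Rabinowitz theorem \cite{CR}, and most of their length goes into two of its hypotheses. The first is the continuous differentiability of the nonlinear functional. It is obtained by differentiating the singular kernel and estimating the resulting terms one by one, in H\"older spaces in \cite{HH,HXX} and in spaces of Sobolev type in \cite{CCG1,CCG2}. The second is the description of the range of the linearized operator. In \cite{HH} it relies on the asymptotics of the spectrum, the continuity of the Szeg\H o projection and an $L^1$ bound for a convolution kernel, and in \cite{HXX} on a multiplier theorem of Mikhlin type.

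Our purpose is to prove Theorem \ref{thm1}, in its complete form stated in Theorem \ref{thm2}, without any of these estimates. Write the conformal mapping as $\phi(w)=w+\sum_n b_nw^{1-n}$. For $w$ and $\zeta$ on the unit circle, a geometric sum gives
$$
\frac{\phi(w\zeta)-\phi(w)}{w\zeta-w}=1-\sum_n b_nw^{-n}\big(\zeta^{-1}+\zeta^{-2}+\dots+\zeta^{1-n}\big)\triangleq 1+q(w,\zeta).
$$
Thus, in the algebra of absolutely convergent Fourier series in the two variables $(w,\zeta)$, the function $q$ has exactly the norm of $\phi'-1$. The singular kernel is the product of $|1-\zeta|^{-\alpha}$, which is integrable and does not involve $\phi$, and of $|1+q|^{-\alpha}$, which is a convergent power series in this algebra. The functional is therefore smooth. Moreover, between weighted $\ell^1$ spaces the invertibility of a Fourier multiplier depends only on the size of its coefficients.

\begin{remarks}
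${\bf 1)}$ The conformal formulation comes from \cite{B,HMV,HH}, and the division by the amplitude in Section \ref{SBif} is the argument of \cite{CR}. Wiener algebras are a known tool for the evolution of interfaces. They were used for vortex sheets by Duchon and Robert \cite{DR}. Constantin, C\'ordoba, Gancedo and Strain \cite{CCGS} combined them with an expansion in powers of the difference quotient to study the Muskat problem; see also \cite{GMS} for curves close to a circle. What we add is the use of this idea for V-states, in a two-variable form which gives the regularity and the symmetries of the functional at once.

\medskip

${\bf 2)}$ Spaces of $\ell^1$ type already appear in \cite[Section 10]{HH}, for the linearized operator at $\alpha=1$. Whether the nonlinear functional acts on them is left open there, and they are set aside in \cite{CCG1} because of the difficulty of the nonlinear estimates. Section \ref{SLim} shows that a variant of these spaces does work for $\alpha=1$.
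\end{remarks}

Sections \ref{SNot} to \ref{STools} contain the notation, the boundary equation and two elementary lemmas. The complete statement is given in Section \ref{SGen} and proved in Sections \ref{SReg}, \ref{SSpec} and \ref{SBif}. Section \ref{SLim} is a complement, which is not used in the proof.

\section{Notation}\label{SNot}

\begin{enumerate}
\item[$\bullet$] We identify $\RR^2$ with $\CC$. The open unit disc is $\DD$ and the unit circle is $\TT$. The letters $w$ and $\zeta=e^{i\eta}$, $\eta\in[0,2\pi]$, denote points of $\TT$.
\item[$\bullet$] The integer $m\geq2$ is fixed, and $N_m\triangleq\{m,2m,3m,\dots\}$.
\item[$\bullet$] We set $e_n(w)\triangleq\im(w^{-n})$.
\item[$\bullet$] All Banach spaces are real, and \emph{smooth} means $C^\infty$ in the sense of Fr\'echet.
\end{enumerate}

\section{Preliminaries on the V-states}

Let $\phi$ be holomorphic and injective in a neighborhood of $\CC\setminus\DD$, with $\phi(z)=z+O(1)$ at infinity. The complement $D$ of $\phi(\CC\setminus\DD)$ is then a bounded simply connected domain. Its boundary is the positively oriented analytic Jordan curve $\phi(\TT)$, and $w\phi'(w)$ is an outward normal vector at $\phi(w)$. We recall why the boundary equation of \cite{HH} produces V-states.

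\begin{proposition}\label{pbound}
Let $\Omega\in\RR$ and assume that
\begin{equation}\label{rot}
\im\bigg\{\Big(\Omega\,\phi(w)-\frac{C_\alpha}{2i\pi}\int_\TT\frac{\phi'(\tau)\,d\tau}{|\phi(w)-\phi(\tau)|^\alpha}\Big)\overline{w}\,\overline{\phi'(w)}\bigg\}=0,\quad\forall w\in\TT.
\end{equation}
Then $D$ is a V-state with angular velocity $\Omega$.
\end{proposition}

\begin{proof}
Since $\nabla|x|^{-\alpha}$ is locally integrable, the velocity $u_0$ generated by $\chi_D$ is continuous. It is divergence free, and Green's formula gives
$$
u_0(x)=\frac{C_\alpha}{2\pi}\int_{\partial D}\frac{d\xi}{|x-\xi|^{\alpha}}\cdot
$$
Set $v(x)=u_0(x)-i\Omega x$. The left-hand side of \eqref{rot} equals $\re\{v(\phi(w))\,\overline{w\phi'(w)}\}$. Hence the divergence free field $v$ is tangent to $\partial D$, and $\operatorname{div}(\chi_Dv)=0$ in the sense of distributions. The velocity generated by $\theta(t,x)=\chi_D(e^{-i\Omega t}x)$ is $u(t,x)=e^{i\Omega t}u_0(e^{-i\Omega t}x)$, and therefore
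$$
\partial_t\theta+\operatorname{div}(\theta u)=\big(\operatorname{div}(\chi_Dv)\big)(e^{-i\Omega t}x)=0.
$$
This is the weak form of \eqref{E}.
\end{proof}

\section{Tools}\label{STools}

\subsection{Function spaces}

The unknown $f=\phi-\mathrm{Id}$ and the left-hand side of \eqref{rot} will belong respectively to the Banach spaces
\begin{align*}
X&=\Big\{f=\sum_{n\in N_m}b_nw^{1-n};\ b_n\in\RR,\ \|f\|_X\triangleq\sum_{n\in N_m}(n-1)2^n|b_n|<\infty\Big\},\\
Y&=\Big\{g=\sum_{n\in N_m}c_ne_n;\ c_n\in\RR,\ \|g\|_Y\triangleq\sum_{n\in N_m}2^n|c_n|<\infty\Big\}.
\end{align*}
We denote by $B$ the open unit ball of $X$. The computations will take place in the following space of functions on $\TT^2$:
$$
\cA=\Big\{g=\sum_{j\in m\ZZ,\,k\in\ZZ}g_{j,k}\,w^j\zeta^k;\ g_{j,k}\in\RR,\ \|g\|_\cA\triangleq\sum_{j,k}2^{|j|}|g_{j,k}|<\infty\Big\}.
$$
Since $2^{|j+j'|}\le2^{|j|}2^{|j'|}$, this is a Banach algebra for the pointwise product. Its norm dominates the uniform norm. Complex conjugation changes $g_{j,k}$ into $g_{-j,-k}$, so it is a linear isometry of $\cA$.

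\begin{lemma}\label{lpow}
For every $\alpha>0$ the map $q\mapsto|1+q|^{-\alpha}$ is smooth from the open unit ball of $\cA$ to $\cA$. Its differential at $0$ is $q\mapsto-\alpha\re q$.
\end{lemma}

\begin{proof}
The binomial series $p(q)=\sum_{k\ge0}\binom{-\alpha/2}{k}q^k$ has radius of convergence one, so it defines a smooth map on the open unit ball of the Banach algebra $\cA$. Pointwise on $\TT^2$ we have $|1+q|^{-\alpha}=p(q)\,p(\overline q)$, and the linear term of this product is $-\frac\alpha2(q+\overline q)$.
\end{proof}

\subsection{Basic integrals}

For $\alpha\in]0,1[$ we introduce a finite positive measure on $\TT$ and its moments,
$$
d\mu(\zeta)\triangleq\frac{C_\alpha}{2\pi}\frac{d\eta}{|1-\zeta|^\alpha}=\frac{C_\alpha}{2\pi}\frac{d\eta}{(2\sin\frac\eta2)^\alpha},
\qquad \mu_k\triangleq\int_\TT\zeta^k\,d\mu(\zeta),\quad k\in\ZZ.
$$
As $\mu$ is invariant under $\zeta\mapsto\overline\zeta$, the moments are real and $\mu_{-k}=\mu_k$. Clearly $|\mu_k|\le\mu_0$.

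\begin{lemma}\label{lmom}
For every $n\geq1$,
\begin{equation}\label{rec}
n\mu_n=(n-1)\mu_{n-1}+\frac\alpha2\big(\mu_{n-1}+\mu_n\big).
\end{equation}
The sequence $(\mu_n)_{n\geq0}$ is positive and strictly decreasing, and $\Omega_n^\alpha=\mu_1-\mu_n$ for $n\geq2$.
\end{lemma}

\begin{proof}
To get \eqref{rec}, integrate over $]0,2\pi[$ the identity
$$
\frac{d}{d\eta}\Big[\big(2\sin\tfrac\eta2\big)^{1-\alpha}\cos\big((n-\tfrac12)\eta\big)\Big]
=\frac{(n-\frac\alpha2)\cos(n\eta)-(n-1+\frac\alpha2)\cos((n-1)\eta)}{(2\sin\frac\eta2)^\alpha};
$$
the boundary terms vanish because $\alpha<1$. Thus $\mu_n=\frac{n-1+\alpha/2}{n-\alpha/2}\,\mu_{n-1}$, with a ratio in $]0,1[$. The beta integral and the duplication formula give
$$
\mu_0=\frac{C_\alpha}{2^\alpha\pi}\int_0^\pi\frac{dt}{\sin^\alpha t}
=\frac{C_\alpha\,\Gamma(\frac{1-\alpha}2)}{2^\alpha\sqrt\pi\,\Gamma(1-\frac\alpha2)}
=\frac{C_\alpha\,\Gamma(1-\alpha)}{\Gamma^2(1-\frac\alpha2)}\cdot
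$$
By induction,
$$
\mu_n=\frac{\Gamma(1-\alpha)}{2^{1-\alpha}\Gamma^2(1-\frac\alpha2)}\,\frac{\Gamma(n+\frac\alpha2)}{\Gamma(n+1-\frac\alpha2)},\quad n\geq0,
$$
and it remains to compare with \eqref{Om}.
\end{proof}

\section{General statement}\label{SGen}

The next statement implies Theorem \ref{thm1}. It also contains the precise version \cite[Theorem~3]{HH}, in which the curve $s\mapsto(\Omega(s),\phi_s)$ is continuous with values in $\RR\times C^{2-\alpha}(\TT)$ and the boundary is of class $C^{2-\alpha}$.

\begin{theorem}\label{thm2}
Let $\alpha\in]0,1[$ and $m\geq2$. There exist $a>0$ and a curve $(\Omega(s),\phi_s)_{|s|<a}$ of solutions of \eqref{rot} with the following properties.
\begin{enumerate}
\item The curve is smooth with values in $\RR\times C^k(\TT)$ for every $k$, and $\Omega(0)=\Omega_m^\alpha$, $\phi_0=\mathrm{Id}$.
\item There are real coefficients $a_{nm-1}(s)$ such that
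$$
\phi_s(w)=w\Big(1+\frac{s}{w^m}+s\sum_{n\geq2}\frac{a_{nm-1}(s)}{w^{nm}}\Big).
$$
\item The map $\phi_s$ is conformal on $\{|z|>\frac12\}$. The complement $D_s$ of $\phi_s(\CC\setminus\DD)$ is an $m$-fold symmetric domain with analytic boundary, and it is not a disc if $s\neq0$.
\item The domain $D_s$ is a V-state with angular velocity $\Omega(s)$.
\end{enumerate}
\end{theorem}

{\bf$\bullet$ Outline of the proof.} Denote by $F(\Omega,f)$ the left-hand side of \eqref{rot} for $\phi=\mathrm{Id}+f$. We show that $F$ is smooth, compute $\partial_fF(\Omega,0)$ from \eqref{rec}, and conclude with the implicit function theorem in Banach spaces.

\section{Regularity of the functional $F$}\label{SReg}

\begin{proposition}\label{preg}
The map $F:\RR\times B\to Y$ is well-defined and smooth, and $F(\Omega,0)=0$ for every $\Omega\in\RR$.
\end{proposition}

\begin{proof}
For $f=\sum b_nw^{1-n}\in X$ we have $\overline wf=\sum b_nw^{-n}$ and $f'=\sum(1-n)b_nw^{-n}$, and we set
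\begin{align*}
Rf(w,\zeta)&\triangleq\zeta f'(w\zeta)=\sum_{n\in N_m}(1-n)b_nw^{-n}\zeta^{1-n},\\
Qf(w,\zeta)&\triangleq\frac{f(w\zeta)-f(w)}{w\zeta-w}=-\sum_{n\in N_m}b_nw^{-n}\big(\zeta^{-1}+\dots+\zeta^{1-n}\big).
\end{align*}
These four functions belong to $\cA$, depend linearly on $f$, and have norm at most $\|f\|_X$. Let $f\in B$. Since $|\phi(w\zeta)-\phi(w)|=|1-\zeta|\,|1+Qf|$, the change of variables $\tau=w\zeta$ in \eqref{rot} gives
\begin{equation}\label{F}
F(\Omega,f)=\im\Big\{\big(\Omega(1+\overline wf)-S(f)\big)\big(1+\overline{f'}\big)\Big\},
\end{equation}
where
\begin{equation}\label{S}
S(f)\triangleq\int_\TT(\zeta+Rf)\,|1+Qf|^{-\alpha}\,d\mu(\zeta).
\end{equation}
By Lemma \ref{lpow}, the integrand is a smooth function of $f\in B$ with values in $\cA$. Integration against $\mu$ sends $w^j\zeta^k$ to $\mu_kw^j$, with $\mu_k$ real and bounded. It is therefore a bounded operator from $\cA$ to the closed subalgebra $\cA_0$ of functions independent of $\zeta$. Finally $\im:\cA_0\to Y$ is bounded, because
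$$
\im\sum_{j\in m\ZZ}g_jw^j=\sum_{n\in N_m}(g_{-n}-g_n)\,e_n.
$$
So $F$ is a composition of smooth maps. As $S(0)=\mu_1$ is real, $F(\Omega,0)=0$.
\end{proof}

\section{Spectral study}\label{SSpec}

Let $v_m(w)\triangleq w^{1-m}$, and let $Z$ be the closed subspace of $X$ defined by $b_m=0$.

\begin{proposition}\label{pspec}
The linearized operator has the following properties.
\begin{enumerate}
\item For every $\Omega\in\RR$ and $h=\sum b_nw^{1-n}\in X$,
$$
\partial_fF(\Omega,0)h=\sum_{n\in N_m}n\big(\Omega-\Omega_n^\alpha\big)b_n\,e_n.
$$
\item The map $\cL(\lambda,h)\triangleq m\lambda\,e_m+\partial_fF(\Omega_m^\alpha,0)h$ is an isomorphism from $\RR\times Z$ onto $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
${\bf(1)}$ By linearity and continuity we may take $h=w^{1-n}$. From \eqref{S} and Lemma \ref{lpow},
$$
S'(0)h=\int_\TT\big(Rh-\alpha\,\zeta\re Qh\big)\,d\mu(\zeta).
$$
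The first term integrates to $(1-n)\mu_{n-1}w^{-n}$. For the second one, we use $Qh=w^{-n}\frac{\zeta^{1-n}-1}{\zeta-1}$ and $\im\zeta=\frac1{2i}(\zeta-1)(1+\zeta^{-1})$ to write
\begin{equation}\label{key}
\im\big(\zeta\re Qh\big)=\re\big((\im\zeta)\,Qh\big)=\re\Big\{\frac{w^{-n}}{2i}\big(\zeta^{1-n}+\zeta^{-n}-1-\zeta^{-1}\big)\Big\}.
\end{equation}
Integrating, and applying \eqref{rec} with the indices $n$ and $1$, we find
$$
\im S'(0)h=\Big((1-n)\mu_{n-1}-\frac\alpha2(\mu_{n-1}+\mu_n)+\frac\alpha2(\mu_0+\mu_1)\Big)e_n=(\mu_1-n\mu_n)\,e_n.
$$
Since $S(0)=\mu_1$, $\im(\overline wh)=e_n$ and $\im\overline{h'}=(n-1)e_n$, the formula \eqref{F} yields
$$
\partial_fF(\Omega,0)h=\big(\Omega-(\mu_1-n\mu_n)+(n-1)(\Omega-\mu_1)\big)e_n=n(\Omega-\mu_1+\mu_n)\,e_n.
$$
This is the claim, by Lemma \ref{lmom}.

\medskip

${\bf(2)}$ We have $\cL(\lambda,h)=m\lambda e_m-\sum_{n\in N_m,\,n\geq2m}n(\mu_m-\mu_n)b_ne_n$. For $n\geq2m$, Lemma \ref{lmom} gives
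$$
0<\mu_m-\mu_{2m}\le\frac{n(\mu_m-\mu_n)}{n-1}\le2\mu_m.
$$
By the definition of the norms of $X$ and $Y$, the diagonal operator $\cL$ is bounded and has a bounded inverse.
\end{proof}

\section{Bifurcation and $m$-fold symmetry}\label{SBif}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $(s,\Omega,h)$ close to $(0,\Omega_m^\alpha,0)$ in $\RR\times\RR\times Z$, set
$$
H(s,\Omega,h)\triangleq\int_0^1\partial_fF\big(\Omega,ts(v_m+h)\big)(v_m+h)\,dt\in Y.
$$
By Proposition \ref{preg}, $H$ is smooth and $sH(s,\Omega,h)=F\big(\Omega,s(v_m+h)\big)$. By Proposition \ref{pspec},
$$
H(0,\Omega,h)=m(\Omega-\Omega_m^\alpha)\,e_m+\partial_fF(\Omega,0)h.
$$
Thus $H$ vanishes at $(0,\Omega_m^\alpha,0)$, and its differential with respect to $(\Omega,h)$ at this point is the isomorphism $\cL$. The implicit function theorem provides $a>0$ and a smooth curve $(\Omega(s),h_s)_{|s|<a}$ in $\RR\times Z$, equal to $(\Omega_m^\alpha,0)$ at $s=0$, such that $H(s,\Omega(s),h_s)=0$ and $f_s\triangleq s(v_m+h_s)\in B$. Then $\phi_s\triangleq\mathrm{Id}+f_s$ solves \eqref{rot} with $\Omega=\Omega(s)$ and has the form (2). Property (1) holds because $X$ embeds continuously in every $C^k(\TT)$.

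Next, the series defining $f_s$ converges uniformly on $\{|z|\geq\frac12\}$. For $z_1,z_2$ in this set,
$$
|z_1^{1-n}-z_2^{1-n}|\le(n-1)2^{n-2}\,|z_1^{-1}-z_2^{-1}|\le(n-1)2^n|z_1-z_2|,
$$
and therefore
$$
|\phi_s(z_1)-\phi_s(z_2)|\geq\big(1-\|f_s\|_X\big)|z_1-z_2|.
$$
So $\phi_s$ is conformal on $\{|z|>\frac12\}$ and $\partial D_s=\phi_s(\TT)$ is an analytic Jordan curve. The expansion (2) shows that
$$
\phi_s\big(e^{2i\pi/m}z\big)=e^{2i\pi/m}\phi_s(z)\quad\hbox{and}\quad\phi_s(\overline z)=\overline{\phi_s(z)},
$$
which is the $m$-fold symmetry. If $D_s$ is a disc, then its exterior conformal mapping $\phi_s$ is affine, and (2) forces $s=0$. This proves (3), and (4) follows from Proposition \ref{pbound}.
\end{proof}

\section{Limiting case $\alpha=1$}\label{SLim}

For the SQG equation the measure $d\mu=\frac{d\eta}{2\pi|1-\zeta|}$ has infinite mass, and a tangential term has to be subtracted from the velocity; see \cite[Section 10]{HH}. The boundary equation becomes $F_1(\Omega,f)=0$, where $F_1$ is given by \eqref{F} with $S$ replaced by
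$$
S_1(f)\triangleq\int_\TT\big(\zeta-1+Rf-f'\big)\,|1+Qf|^{-1}\,d\mu(\zeta).
$$
The existence of V-states in this case is due to \cite{CCG1}, and their analyticity to \cite{CCG2}. We recover both by changing the weight in $X$.

\begin{proposition}
For every $m\geq2$ the equation $F_1(\Omega,\phi-\mathrm{Id})=0$ has a curve of solutions satisfying the properties {\rm(1)--(3)} of Theorem \ref{thm2}, with $\Omega_m^1\triangleq\frac2\pi\sum_{k=1}^{m-1}\frac1{2k+1}$.
\end{proposition}

\begin{proof}
The integrals $\nu_k\triangleq\int_\TT(1-\zeta^k)\,d\mu$ converge absolutely, and they are real and even in $k$. Moreover $\nu_0=0$ and
\begin{equation}\label{nu}
\nu_k-\nu_{k-1}=\frac1{2\pi}\int_0^{2\pi}\sin\big((k-\tfrac12)\eta\big)\,d\eta=\frac{2}{\pi(2k-1)},\quad k\geq1.
\end{equation}
In particular $\Omega_n^1=\nu_n-\nu_1$. The increments \eqref{nu} are positive and decreasing, so $|\nu_k-\nu_{k+l}|\le\nu_l$ for all $k,l\in\ZZ$. As $\int_\TT(\zeta^l-1)\zeta^kd\mu=\nu_k-\nu_{k+l}$, we obtain
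\begin{equation}\label{bd}
\Big\|\int_\TT(\zeta^l-1)\,g\,d\mu\Big\|_\cA\le\nu_l\,\|g\|_\cA,\quad g\in\cA,\ l\in\ZZ.
\end{equation}
Let $X_1\subset X$ be the Banach space with norm $\sum_{n\in N_m}(1+\nu_n)(n-1)2^n|b_n|$. We have
$$
Rf-f'=\sum_{n\in N_m}(1-n)b_nw^{-n}(\zeta^{1-n}-1),
$$
and this series may be integrated term by term against $g\,d\mu$, since $|\zeta^{1-n}-1|\le(n-1)|\zeta-1|$. By \eqref{bd}, the linear map $g\mapsto\int_\TT(\zeta-1)g\,d\mu$ is bounded from $\cA$ to $\cA_0$, and the bilinear map $(f,g)\mapsto\int_\TT(Rf-f')g\,d\mu$ is bounded from $X_1\times\cA$ to $\cA_0$. Taking $g=|1+Qf|^{-1}$, we conclude as in Proposition \ref{preg} that $F_1$ is smooth for $\|f\|_{X_1}<1$, with values in $Y$. Also $S_1(0)=-\nu_1$, so $F_1(\Omega,0)=0$.

For $h=w^{1-n}$, the identities \eqref{key} and \eqref{nu} give
$$
\im S_1'(0)h=\Big((n-1)\nu_{n-1}+\frac12(\nu_{n-1}+\nu_n-\nu_1)\Big)e_n=(n\nu_n-\nu_1)\,e_n,
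$$
whence $\partial_fF_1(\Omega,0)h=n(\Omega-\Omega_n^1)e_n$. For $n\geq2m$,
$$
0<\frac{\nu_{2m}-\nu_m}{1+\nu_{2m}}\le\frac{n(\Omega_n^1-\Omega_m^1)}{(n-1)(1+\nu_n)}\le2.
$$
Thus Proposition \ref{pspec} holds for $F_1$ with $X_1$ in place of $X$, and the proof of (1)--(3) in Section~\ref{SBif} applies without change.
\end{proof}

\end{document}
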